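\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd,cmll}

\newtheorem{thm}{Theorem}
\newtheorem*{thmG}{Theorem (Gurevich \cite{Gur}, Gurevich--Lewis \cite{GL})}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cell}[1]{\langle #1\rangle}
\newcommand{\nil}{[\,]}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Flat}{\mathsf{Flat}}
\newcommand{\Tok}{\mathsf{Tok}}
\newcommand{\Alt}{\mathsf{Alt}}
\newcommand{\Wit}{\mathsf{Wit}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\kw}[1]{\mathtt{#1}}

\title[Coherent equality is undecidable for MELL]{Equality in the coherent and hypercoherent models is undecidable for Multiplicative Exponential Linear Logic}
\author{Claude}
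\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the equivalence relation induced by coherence spaces on the proofs of Multiplicative Exponential Linear Logic is $\Pi^0_1$-complete. Hence no recursively enumerable set of equations can be added to cut-elimination so as to make this model injective. The result holds for Girard's original set based exponentials, for the multiset based ones, and for hypercoherences with either exponential. It already holds for the cut-free proofs of exponential depth two of one fixed sequent, with one propositional variable and no units. When the interpretation of the variable is fixed, equality is decidable if, and only if, the exponentials are set based and the web of the variable is finite.
\end{abstract}

\maketitle

\section{Introduction}

A denotational model identifies some proofs, and one would like to describe these identifications syntactically. For the simply typed $\lambda$-calculus, Friedman's theorem gives such a description: two terms are equal in the full type structure over an infinite set exactly when they are $\beta\eta$-convertible (\cite{Fri}, see also \cite{Sta}). A model whose equality is the syntactic one is said to be \emph{injective}.

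Linear Logic was extracted from coherence spaces (\cite{Gir}), so this is the first model about which one asks the question. Tortora de Falco did so for the multiplicative and exponential fragment $MELL$ (\cite{TdF0,TdF}). He proved that the multiset based coherent model is injective for certain subsystems, gave counterexamples for $MELL$, and conjectured that the relational model is injective. De Carvalho and Tortora de Falco proved this conjecture in the absence of weakenings (\cite{dCT}, see also \cite{GPT}), and de Carvalho proved it in general (\cite{dC}). In particular, relational equality of $MELL$ proofs is decidable: one compares their $\eta$-expanded cut-free proof-nets.

These works do not say what the coherent equality is. A counterexample to injectivity might only show that some equations are missing from the syntax. This is the case for Girard's original proof-nets and the relational model, where one has to add equations such as the associativity of contraction. Moreover, the two models are close: the multiset based coherent interpretation of a proof is its relational interpretation restricted to the points of the coherent web (\cite{TdF0}). This restriction is called \emph{uniformity}, and it is also present in Ehrhard's hypercoherences (\cite{Ehr}). Boudes observes in \cite{Bou} that what uniformity removes is hard to match with pieces of syntax. To our knowledge, neither an axiomatization nor a decision procedure was known for any of these equalities.

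We prove that none exists. We consider the four usual uniform models: coherence spaces and hypercoherences, each with set based or multiset based exponentials. With every implication $\varphi$ between word equations we associate two $MELL$ proofs which are equal in these models if, and only if, $\varphi$ holds in all finite monoids (Theorem~\ref{thm:main}). So each of the four equalities is $\Pi^0_1$-complete, and \emph{no effective syntax makes any of these models injective} (Corollary~\ref{cor:complete}). We also determine for which interpretations of the propositional variable equality is decidable (Corollary~\ref{cor:fixed}), and we transfer the result to the linear $\lambda$-calculus (Corollary~\ref{cor:int}).

The two proofs are built in Section~\ref{sect:syntax}. In Section~\ref{sect:exp} we recall the models, state the results and reduce them to Proposition~\ref{prop:key}, which is proven in Section~\ref{sect:proof}. Two routine verifications are in an appendix.

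The starting point is a phenomenon familiar from \cite{TdF}: uniformity can force two axioms to have the same label, by asking that their labels be both coherent and incoherent. The overall plan is the one used for functional and inclusion dependencies in database theory (\cite{Mit,CV}): constraints of the first kind define functions, and constraints of the second kind make a finite set closed under them. The difficulty is that $MELL$ has no conditionals and that the label of an axiom appears in only two places. The new ingredients are the following.
\begin{itemize}
\item Finitely many inequalities between labels at depth $0$ force, by a pigeonhole argument, inequalities in \emph{every} copy of every box. This lets us duplicate labels and impose equations between values of an unknown function (Subsection~\ref{sub:tokens}).
\item A box is contracted with boxes that it contains. Uniformity then demands, for each copy of the outer box, another copy of the same box with a prescribed value (Subsection~\ref{sub:boxes}).
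\item The two proofs differ only as the even and odd halves of a Vandermonde determinant do. They therefore agree on an experiment as soon as one of the required inequalities fails.
\end{itemize}

\bigskip

\textbf{Conventions.} The four models are treated together. A \emph{bag} is a finite multiset in the multiset based models and a finite set in the set based ones. Bags are written $[a_1,\dots,a_n]$, and in the set based case their sum is their union. A \emph{family} is always finite and non-empty; \emph{in the case of coherence spaces it has at most two members}. A \emph{test} is the set of members of a family.

\section{Syntax}\label{sect:syntax}

Formulas are built from $X$ and $X^\perp$ with $\otimes,\parr,\oc,\wn$. We use the one-sided sequent calculus of \cite{Gir}, without the mix rule. The proofs of this section are cut-free, with axioms $\vdash X^\perp,X$. We set
\[
P=\wn X^\perp,\qquad N=\wn^{9}X,\qquad Q=P\parr N .
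\]

\subsection{Modules}

We first introduce a notation for building proofs. There are eight \emph{pools}, each with a type:
\[
\begin{array}{ll}
\Flat:\ \wn\wn\wn X, &
\Tok:\ \wn\big(\wn((\wn X\parr P\parr N)\otimes Q)\otimes(P\parr P\parr P\parr N)\big),\\[2pt]
\M_1,\M_2:\ \wn X, &
\Alt:\ \wn\big((X\parr X)\otimes\wn(Q\otimes Q)\big),\\[2pt]
\J_0:\ \wn(X^\perp\parr X), &
\Wit:\ \wn\big(\oc(P\parr X)\otimes P\big),\\[2pt]
\J_2:\ \wn(\wn X\otimes\wn X).
\end{array}
\]
The pools $\J_0$ and $\J_2$ only serve to avoid the mix rule. We also use \emph{variables} of two sorts, \emph{data} and \emph{control}.

\begin{defin}\label{def:module}
A \emph{module} is a proof in which some conclusions are marked, either by a pool (the conclusion then has the type of the pool) or by a variable (it then has type $P$). The other conclusions are \emph{free}. Two conclusions with the same mark are always contracted at once. We use the following operations.
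\begin{itemize}
\item To \emph{deposit} a free conclusion of type $A$ in a pool of type $\wn A$ is to apply a dereliction and to mark the result by the pool.
\item From free conclusions $e_1,\dots,e_k$ of \emph{one} module we form the free conclusion $(e_1,\dots,e_k)$ by $\parr$ rules. If they have the same type, we may instead form $[e_1,\dots,e_k]$ by derelictions and contractions (by a weakening if $k=0$).
\item From free conclusions $e,e'$ of \emph{two different} modules we form $e\otimes e'$.
\item The \emph{empty module} is an axiom followed by a $\parr$ rule and a deposit in $\J_0$. To \emph{juxtapose} two modules is to add $\nil:\wn X$ to each and to deposit $\nil\otimes\nil$ in $\J_2$.
\item An \emph{occurrence} of the variable $x$ is an axiom whose conclusion $X^\perp$ is derelicted and marked by $x$. Its free conclusion, of type $X$, is written $x$.
\item To \emph{close} $x$ in a module, juxtapose a new occurrence of $x$ and deposit $[[x]]$ in $\Flat$. If $x$ is a data variable, juxtapose two more occurrences and deposit one in $\M_1$ and one in $\M_2$. Then erase the mark $x$. The resulting free conclusion of type $P$ is the \emph{cell} $\cell{x}$.
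\end{itemize}
The \emph{names} $\nu_0=\nil$ and $\nu_{j+1}=[\nu_j]$ ($j<8$) can be added to any module as free conclusions of type $N$.
\end{defin}

Thanks to juxtaposition, only tensors restrict the expressions that we can build. Variables closed at different places are always chosen distinct.

\subsection{Instructions}

A \emph{token} is an expression $[k_1\otimes c_1,\dots,k_m\otimes c_m]\otimes o$ deposited in $\Tok$. The $k_l\otimes c_l$ are its \emph{entries}. The tuples $k_l$, $c_l$ and $o$ are its \emph{key rows}, \emph{colour rows} and \emph{output row}. We use the five forms of Table~\ref{table}. Tokens of the first two forms are \emph{ordinary}. The others are the eight \emph{guards}, each of which has one entry and a name of its own. The variables written $g,h,\tau$ are control variables.

\begin{table}[ht]
\[
\begin{array}{l|l|l|l}
 & \text{key row} & \text{colour row} & \text{output row}\\ \hline
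\text{colour }1 & ([K],\cell{g},\nu_0) & (\cell{\tau},\nu_0) & (\cell{x^1},\cell{h},\nil,\nu_0)\\
\text{colour }2 & ([K],\cell{g},\nu_0) & (\cell{\tau},\nu_0) & (\cell{x^2},\nil,\cell{h},\nu_0)\\ \hline
G_{0j}\ (j=1,2) & (\M_j,\nil,\nu_j) & (\cell{\tau_{0j}},\nu_j) & (\cell{h_{0j}},\nil,\nil,\nu_j)\\
G_{1j}\ (j=1,2,3) & (\nil,\cell{g_{1j}},\nu_{2+j}) & (\cell{\tau_{1j}},\nu_{2+j}) & (\nil,\cell{h_{1j}},\nil,\nu_{2+j})\\
G_{2j}\ (j=1,2,3) & (\nil,\cell{g_{2j}},\nu_{5+j}) & (\cell{\tau_{2j}},\nu_{5+j}) & (\nil,\nil,\cell{h_{2j}},\nu_{5+j})
\end{array}
\]
\caption{The rows of the tokens.}\label{table}
\end{table}

An \emph{instruction} $I$ transforms a module $U$ into a module $I;U$ with the same free conclusions. One should read $U$ as the rest of a program. A sequence of instructions used as a module is applied to the empty module.

\begin{defin}\label{def:instr}
Apart from $g,h,\tau$, all the variables below are data variables.
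\begin{enumerate}
\item Let $K_1,\dots,K_m$ ($m\in\{1,2\}$) be lists of variables other than $x^1,x^2$. The instruction $\kw{call}(x^1,x^2;K_1,\dots,K_m)$ adds a token of colour $1$ and then a token of colour $2$. Each has one entry for each $K_l$, whose \emph{key} $[K_l]$ is made of new occurrences of the variables of $K_l$. Every $g,h,\tau$ is a new variable, whose only occurrence is the one made when closing it. The key rows and colour rows are built in separate new modules. The output row is built in the current module, by closing $x^i$. We call $x^i$ the \emph{output of colour $i$}.
\item Let $V$ be a module whose only free conclusion $a$, the \emph{answer}, has type $X$, and in which $q$ does not occur. The instruction $\kw{box}(q;p.V)$ closes $p$ in $V$ and promotes $(\cell{p},a)$, obtaining a conclusion $B$. It then closes $q$ in $U$ and deposits $B\otimes\cell{q}$ in $\Wit$. We call $p$ the \emph{pointer} of the box.
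\item Let $U_1,\dots,U_4$ be modules such that $x_i$ occurs in $U_i$ only. The module $\kw{alt}(y,r;U_1\mid U_2\mid U_3\mid U_4)$ is obtained by closing each $x_i$ in $U_i$ and depositing in $\Alt$
\[
(y,r)\otimes\big[\,(\cell{x_1},\nu_0)\otimes(\cell{x_3},\nu_0),\ (\cell{x_2},\nu_1)\otimes(\cell{x_4},\nu_1)\,\big],
\]
where $(y,r)$ is built in a new module from new occurrences.
\end{enumerate}
\end{defin}

Every tensor in this definition joins two different modules, and the context of the promotion consists of $\wn$-formulas. So these operations do produce proofs.

A \emph{term} is a data variable or an expression $F(t_1,\dots,t_k)$, where $k\geq0$ and the $t_i$ are terms. In the second case it is \emph{proper}. For proper terms $s$ and $t=F(t_1,\dots,t_k)$ we use three abbreviations, in which all auxiliary variables are new.
\begin{itemize}
\item $x:=t$ consists of $z_i:=t_i$ for each proper $t_i$, followed by $\kw{call}(x,\bar x;(z_1,\dots,z_k))$. Here $z_i$ is $t_i$ itself when $t_i$ is a variable.
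\item $s\doteq t$ evaluates the arguments of $s$ and of $t$ in the same way, obtaining lists $K$ and $K'$. It ends with $\kw{call}(x,\bar x;K,K')$.
\item $\kw{return}_i\,t$ is the module obtained by applying $x:=t$ to one occurrence of the output of colour $i$ of its last call (that is, of $x$ if $i=1$ and of $\bar x$ if $i=2$).
\end{itemize}

\subsection{The two proofs associated with an implication}\label{sub:proofs}

An \emph{implication} is a formula
\[
\varphi:\qquad u_1=v_1\wedge\dots\wedge u_\ell=v_\ell\ \Rightarrow\ u_0=v_0,
\]
where the $u_j,v_j$ are non-empty words on letters $a_1,\dots,a_n$. It is \emph{finitely valid} if it holds for all values of the letters in all finite monoids. Since one can adjoin a unit, finite semigroups give the same notion.

Fix $\varphi$ and a data variable $b$. We define the terms $A_0=F()$ and $A_{i}=F(b,A_{i-1})$ for $1\leq i\leq n$. For a term $t$ we set $t\cdot a_i=F(A_i,t)$, and we extend this from left to right to $t\cdot u$ for a word $u$. Finally, let
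\[
C=A_0\cdot u_0,\qquad D=A_0\cdot v_0 .
\]
For a proper term $t$, we set
\begin{align*}
\kw{exists}(t)\ &=\ \kw{box}(q;p'.V_t);\ F(q)\doteq D,\\
V_t\ &=\ y':=F(p');\ r:=t;\\
&\qquad\kw{alt}\big(y',r;\ F(x_1)\doteq F(y')\mid F(x_2)\doteq t\mid F(x_3)\doteq C\mid\kw{return}_1\,F(F(x_4))\big).
\end{align*}
The content of the \emph{main box} is the module
\begin{align*}
V\ =\ y:=F(p);\ &\big(F(y)\cdot u_j\doteq F(y)\cdot v_j\big)_{1\leq j\leq\ell};\\
&\big(\kw{exists}(F(y)\cdot a_i)\big)_{1\leq i\leq n};\ \kw{return}_2\,F(C),
\end{align*}
and the \emph{main program} is
\[
c:=C;\quad d:=D;\quad\kw{exists}(A_0);\quad\kw{box}(q_*;p.V);\quad F(q_*)\doteq C .
\]
The intended meaning of $\kw{exists}(t)$ is that $t=F(y)$ in some copy of the main box.

The \emph{special variables} $s_1,\dots,s_{20}$ are $c$, $d$, the six $g_{ij}$, the eight $h_{ij}$, and $\tau_{01},\tau_{02},\tau_{11},\tau_{21}$. The \emph{flag} of a permutation $\sigma$ of $\{1,\dots,20\}$ is the expression
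\[
\big[\,[s_{\sigma(1)}],\ [s_{\sigma(1)},s_{\sigma(2)}],\ \dots,\ [s_{\sigma(1)},\dots,s_{\sigma(20)}]\,\big]
\]
of type $\wn\wn X$. Each special variable appears the same number $L$ of times in the flags of the even permutations, taken together, as in those of the odd permutations.

\begin{defin}\label{def:R}
The module $W$ is built in three steps.
\begin{enumerate}
\item Apply the main program to the juxtaposition of $L+1$ occurrences of $c$ and $L+1$ occurrences of $d$.
\item Close $b$, and erase the marks $\M_1,\M_2$.
\item Add the eight guards, one after the other. The key row of $G_{0j}$ is built in the current module, from the conclusion that was marked $\M_j$. All other rows are built in new modules. Before closing a special variable, juxtapose $L+1$ occurrences of it.
\end{enumerate}
The free conclusions of $W$ are $\cell{b}$ and $L+1$ occurrences of each special variable. The proof $R_0(\varphi)$ (resp.\ $R_1(\varphi)$) is obtained from $W$ by grouping the first $L$ occurrences of each special variable into the flags of the even (resp.\ odd) permutations, and depositing these flags in $\Flat$.
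\end{defin}

Both proofs are computable from $\varphi$ and have exponential depth $2$. Their conclusion $\Gamma$ does not depend on $\varphi$. It consists of twenty formulas $X$, one formula $P$, and the types of $\Flat,\Tok,\Alt,\Wit,\J_0,\J_2$.

\section{Experiments}\label{sect:exp}

\subsection{Spaces}

We recall the models of \cite{Gir,Ehr}; see \cite{Bou} for the four variants. It is convenient to give coherence three values, as in \cite{BE}.

\begin{defin}
A \emph{space} $A$ is a set $|A|$ of \emph{points}, its \emph{web}, together with a \emph{sign} $\varepsilon_A(w)\in\{-,0,+\}$ for each test $w\subseteq|A|$, which is $0$ exactly when $w$ is a singleton. The sign of a family is the sign of the set of its members. An \emph{anticlique} is a set of points all of whose tests have sign $\leq0$.
\begin{itemize}
\item $A^\perp$ has the same web as $A$ and the opposite signs.
\item $A\otimes B$ and $A\parr B$ have web $|A|\times|B|$. A non-constant family has sign $-$ in $A\otimes B$ iff one of its projections has sign $-$. It has sign $+$ in $A\parr B$ iff one of its projections has sign $+$.
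\item The points of $\wn A$ are the bags whose elements form an anticlique of $A$. A \emph{section} of a family $(\mu_i)$ of bags is a test that is contained in the union of the $\mu_i$ and meets each of them. A non-constant family has sign $+$ in $\wn A$ iff it has a section of sign $+$.
\item $\oc A=(\wn A^\perp)^\perp$. So a non-constant family has sign $-$ in $\oc A$ iff it has a section of sign $-$.
\end{itemize}
\end{defin}

The signs $+$ and $-$ stand for strict coherence and strict incoherence. We constantly use that \emph{a family with sign $\leq0$ in both $A$ and $A^\perp$ is constant}.

\begin{fact}\label{fact:bags}
Let $(\mu_i)$ be a family of points of $\wn A$.
\begin{enumerate}
\item If $(\mu_i)$ has sign $\leq0$ and $a_i\in\mu_i$ for each $i$, then $(a_i)$ has sign $\leq0$.
\item If some $\mu_i$ is empty, then $(\mu_i)$ has sign $\leq0$.
\item The bags over an anticlique of $A$ form an anticlique of $\wn A$. In particular $\{\nu_0,\dots,\nu_8\}$ is an anticlique of $N$.
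\end{enumerate}
\end{fact}

\begin{proof}
(1) If $(\mu_i)$ is constant, the $a_i$ lie in one anticlique. Otherwise they form a section, and no section has sign $+$. (2) There is no section. (3) Every section lies in the anticlique. By induction on $k$, the set $\{\nu_0,\dots,\nu_{k-1}\}$ is then an anticlique of $\wn^kX$.
\end{proof}

\subsection{Uniform experiments}

Fix a space $\XX$ interpreting $X$. We write a formula for the space interpreting it.

\begin{defin}
The \emph{experiments} of a cut-free proof with atomic axioms, and their \emph{results}, are defined by induction.
\begin{itemize}
\item An experiment of an axiom is a \emph{label} $a\in|\XX|$. Its result is $(a,a)$.
\item An experiment of a promotion is a finite, possibly empty, list of experiments of its premise, the \emph{copies} of the box. If their results are $(\gamma_i,a_i)$, its result is $(\sum_i\gamma_i,[a_1,\dots,a_k])$, the sum being taken componentwise.
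\item For any other rule, it consists of an experiment of each premise. On results, the rules $\otimes$ and $\parr$ form a pair, dereliction forms a singleton bag, contraction forms a sum, and weakening adds $\nil$.
\end{itemize}
An experiment is \emph{uniform} if each component of its result is in the web of the corresponding conclusion. The \emph{interpretation} $\sem{R}_\XX$ is the set of results of the uniform experiments of $R$.
\end{defin}

The usual definition requires membership in the webs after every rule. This is equivalent, because components, elements and sub-bags of points are points. Arbitrary proofs have the interpretation of their $\eta$-expanded cut-free forms. Two proofs are \emph{equal in the model} if they have the same interpretation for every $\XX$.

An experiment has one \emph{instance} of a rule for each copy of the innermost box containing it, and just one if the rule is in no box. We speak likewise of instances of instructions and of variables, a variable being located where it is closed. We use the same notation for an expression and for its value in an instance. For an instance $x$ of a variable, $\cell{x}$ is thus the bag of the labels of all its occurrences, including those in the copies of deeper boxes. Among these, $\flat x$ is the label deposited in $\Flat$ when $x$ is closed. For a data variable, $m_1x$ and $m_2x$ are the labels deposited in $\M_1$ and $\M_2$.

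\begin{fact}\label{fact:flat}
In a uniform experiment of $R_0(\varphi)$ or $R_1(\varphi)$:
\begin{enumerate}
\item every occurrence of a special variable $s$ in a flag has label $\flat s$;
\item if a family of cells $(\cell{x_i})$ has sign $\leq0$, then $(\flat x_i)$ is constant, and so is $(m_1x_i)$ if the $x_i$ are data variables.
\end{enumerate}
\end{fact}

\begin{proof}
The labels occurring in $\Flat$ form an anticlique of $X$, by two applications of Fact~\ref{fact:bags}(1). The elements of $\M_1$ also form one. So all the families of labels in question have sign $\leq0$ in $X$. They also have sign $\leq0$ in $X^\perp$: in (1) because both labels belong to the point $\cell{s}$ of $\wn X^\perp$, and in (2) by Fact~\ref{fact:bags}(1).
\end{proof}

\begin{defin}
An experiment of $R_0(\varphi)$ or $R_1(\varphi)$ is \emph{separated} if $\flat s_1,\dots,\flat s_{20}$ are pairwise distinct.
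\end{defin}

\subsection{Main result}

Everything rests on the following proposition, which is proven in Section~\ref{sect:proof}.

\begin{prop}\label{prop:key}
In each of the four models, for every space $\XX$:
\begin{enumerate}
\item if $R_0(\varphi)$ or $R_1(\varphi)$ has a uniform separated experiment, then $\varphi$ is not finitely valid;
\item if $\varphi$ is not finitely valid and $Z$ is an infinite anticlique of $\XX$, then $R_0(\varphi)$ has a uniform separated experiment with all its labels in $Z$.
\end{enumerate}
\end{prop}

\begin{thm}\label{thm:main}
In each of the four models:
\begin{enumerate}
\item if $\varphi$ is finitely valid, then $\sem{R_0(\varphi)}_\XX=\sem{R_1(\varphi)}_\XX$ for every $\XX$;
\item otherwise $\sem{R_0(\varphi)}_\XX\neq\sem{R_1(\varphi)}_\XX$ for every $\XX$ with an infinite anticlique.
\end{enumerate}
\end{thm}

\begin{proof}
Both proofs are obtained from $W$ by derelictions and contractions, so their experiments are those of $W$.

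(1) Let $e$ be a uniform experiment of one of them. By Proposition~\ref{prop:key}(1), we have $\flat s_i=\flat s_j$ for some $i\neq j$. The two proofs use the same occurrences in their flags, and by Fact~\ref{fact:flat}(1) these have the labels $\flat s_k$. Hence $\sigma\mapsto(i\ j)\circ\sigma$ is a bijection from even to odd permutations that preserves the value of the flag. So $e$ has the same result in both proofs.

(2) Let $e$ be given by Proposition~\ref{prop:key}(2), and let $\rho$ be its result. Suppose that $\rho$ is also the result of an experiment $e'$ of $R_1(\varphi)$. Every label of $e'$ occurs in $\rho$, so it lies in $Z$. A cell is an anticlique of $X^\perp$, so in both experiments it contains only one label, possibly repeated. The twenty conclusions $X$ then show that $e$ and $e'$ give the same pairwise distinct labels to the special variables. With these labels, distinct permutations have distinct flags. According to $e'$, the component $\Flat$ of $\rho$ contains the flag of an odd permutation. According to $e$, it contains only singletons and flags of even permutations. This is a contradiction.
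\end{proof}

We use the following classical result.

\begin{thmG}
The set of finitely valid implications is $\Pi^0_1$-complete.\footnote{Undecidability is proven in \cite{Gur}. By \cite{GL}, the implications that hold in all semigroups are effectively inseparable from those that fail in some finite semigroup. The latter set is recursively enumerable, hence creative, hence $\Sigma^0_1$-complete by Myhill's theorem.}
\end{thmG}

\begin{cor}\label{cor:complete}
In each of the four models, equality of $MELL$ proofs is $\Pi^0_1$-complete, already for the cut-free proofs of $\Gamma$ of exponential depth $2$. Consequently:
\begin{enumerate}
\item this equality is not generated by any recursively enumerable set of equations;
\item no computable function of two proofs with different interpretations bounds the size of a smallest point distinguishing them.
\end{enumerate}
\end{cor}

\begin{proof}
Hardness follows from Theorem~\ref{thm:main}. A point distinguishing two proofs contains finitely many labels, and it still distinguishes them when $\XX$ is restricted to these labels. For finite $\XX$, membership in an interpretation is decidable (Fact~\ref{fact:member} in the appendix). So inequality is recursively enumerable. A set of equations as in (1) would make equality recursively enumerable, and a bound as in (2) would make it decidable.
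\end{proof}

\begin{cor}\label{cor:fixed}
Fix one of the four models and a space $\XX$. The relation $\sem{R}_\XX=\sem{R'}_\XX$ between $MELL$ proofs is decidable if the model is set based and $|\XX|$ is finite. In every other case it is $\Pi^0_1$-hard.
\end{cor}

\begin{proof}
In the first case all webs are finite, and interpretations are computable. In the other cases there is a formula $A$ whose interpretation has an infinite anticlique. If $|\XX|$ is infinite, take the diagonal of $A=X\otimes X^\perp$. If the model is multiset based, take the bags $[\nil,\dots,\nil]$ in $A=\wn\wn X$. Substituting $A$ for $X$ in a proof amounts to interpreting $X$ by the space $A$. We conclude by applying Theorem~\ref{thm:main} to this space.
\end{proof}

\begin{cor}\label{cor:int}
In each of the four models, equality is $\Pi^0_1$-hard for the proofs of intuitionistic linear logic with the connectives $\otimes,1,\multimap,\oc$, that is, for the terms of the corresponding linear $\lambda$-calculus.
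\end{cor}

\begin{proof}
Apply the translation of Fact~\ref{fact:int} in the appendix to $R_0(\varphi)$ and $R_1(\varphi)$.
\end{proof}

\begin{remark}
The proofs of injectivity in \cite{TdF,dCT,dC} distinguish two proof-nets by experiments whose size is computed from the proof-nets. By Corollary~\ref{cor:complete}(2), no method of this kind captures the coherent equality on all of $MELL$. Our construction uses weakenings throughout, and we claim nothing about the fragment without them.
\end{remark}

\section{Proof of Proposition~\ref{prop:key}}\label{sect:proof}

In Subsections~\ref{sub:tokens} and~\ref{sub:boxes} we fix a uniform separated experiment of $R_0(\varphi)$ or $R_1(\varphi)$, and we extract from it a finite monoid refuting $\varphi$. Subsection~\ref{sub:converse} goes in the other direction.

Rows are built with $\parr$. So a family of rows has sign $+$ iff one of its columns has sign $+$, and it has sign $-$ iff it is non-constant and all its columns have sign $\leq0$. By Fact~\ref{fact:flat}(2), a column of cells on which $\flat$ is not constant has sign $+$.

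\subsection{The tokens define a function}\label{sub:tokens}

A \emph{line} consists of the key row and the colour row of an entry of some instance of a token, together with the output row of that instance. A family of lines thus gives three families of rows.

\begin{fact}\label{fact:lines}
If the key rows or the colour rows of a family of lines have sign $+$, then one of its three families of rows has sign $-$.
\end{fact}

\begin{proof}
Otherwise the entries have sign $+$. By Fact~\ref{fact:bags}(1), so do the bags containing them. The output rows have sign $\geq0$, so the tokens have sign $+$. But the elements of $\Tok$ form an anticlique.
\end{proof}

The guards $G_{1j}$ and $G_{2j}$ force the two colours to be different in all instances.

\begin{lem}\label{lem:colours}
In every ordinary line of colour $i$ we have $\flat\tau=\flat\tau_{i1}$.
\end{lem}

\begin{proof}
The label $\flat g$ is equal to at most one of the three labels $\flat g_{ij}$, and $\flat h$ to at most one of the three labels $\flat h_{ij}$. Choose $j$ with $\flat g\neq\flat g_{ij}$ and $\flat h\neq\flat h_{ij}$, and compare the line with that of $G_{ij}$. The key rows and the output rows have sign $+$. By Fact~\ref{fact:lines} the colour rows have sign $-$, so $\flat\tau=\flat\tau_{ij}$. If $j\neq1$, the same comparison between $G_{ij}$ and $G_{i1}$ gives $\flat\tau_{ij}=\flat\tau_{i1}$.
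\end{proof}

The guards $G_{0j}$ force the occurrences of a variable in keys to have a common label.

\begin{lem}\label{lem:keys}
Let $x$ be an instance of a data variable. Then $m_1x=m_2x$, and every occurrence of $x$ in a key has this label.
\end{lem}

\begin{proof}
For the lines of $G_{01}$ and $G_{02}$, the colour rows and the output rows have sign $+$. So the key rows have sign $-$, and $(\M_1,\M_2)$ has sign $\leq0$. By Fact~\ref{fact:bags}(1), the pair $(m_1x,m_2x)$ has sign $\leq0$ in $X$. Both labels belong to $\cell{x}$, so they are equal.

Now take an ordinary line with key $[K]$ and output $z$. Choose $j$ with $\flat z\neq\flat h_{0j}$, and compare the line with that of $G_{0j}$. The output rows have sign $+$. So do the colour rows, by Lemma~\ref{lem:colours} and because $\flat\tau_{0j}$ differs from $\flat\tau_{11}$ and $\flat\tau_{21}$. Hence $([K],\M_j)$ has sign $\leq0$. As before, the label of an occurrence of $x$ in $[K]$ is equal to $m_jx$.
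\end{proof}

\begin{lem}\label{lem:cong}
Consider a family of ordinary lines which all have the same key, and in which both colours appear. Then the cells of their outputs have sign $\leq0$.
\end{lem}

\begin{proof}
The cells $\cell{g}$ are the singletons $[\flat g]$, so their column is constant or has sign $+$. The other two columns of the key rows are constant. So the key rows have sign $\geq0$. The colour rows have sign $+$ by Lemma~\ref{lem:colours}. By Fact~\ref{fact:lines}, the output rows have sign $-$.
\end{proof}

Let $\sim$ be the least equivalence relation on the instances of data variables such that $x\sim x'$ whenever $(\cell{x},\cell{x'})$ has sign $\leq0$. Let $E$ be the set of its classes. By Fact~\ref{fact:flat}(2), the maps $\flat$ and $m_1$ are constant on classes.

\begin{lem}\label{lem:F}
There is a function $F$ from finite lists of elements of $E$ to $E$ with the following property: when variables are interpreted by their classes, every instance of $x:=t$ or $s\doteq t$ is a true equation. Moreover $C\neq D$ in $E$.
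\end{lem}

\begin{proof}
The two outputs of an instance of a call are equivalent, by Lemmas~\ref{lem:keys} and~\ref{lem:cong}. Suppose that two instances of calls have lists $K$ and $K'$ which are componentwise equivalent. Then $[K]=[K']$ by Lemma~\ref{lem:keys}. By Lemma~\ref{lem:cong}, the output of colour $1$ of the first is equivalent to the output of colour $2$ of the second.

So we can define $F$ on the classes of any list of any instance of a call as the class of the outputs of this instance. We define it arbitrarily on the remaining lists. The equations follow by induction on terms. Finally $C$ and $D$ are the classes of $c$ and $d$, and $\flat c\neq\flat d$.
\end{proof}

\subsection{The boxes provide witnesses}\label{sub:boxes}

Let $Y\subseteq E$ be the finite set of the values of $F(y)$ in the copies of the main box.

\begin{lem}\label{lem:exists}
For every instance of $\kw{exists}(t)$, the value of $t$ belongs to $Y$.
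\end{lem}

\begin{proof}
Let $B\otimes\cell{q_*}$ and $B'\otimes\cell{q}$ be the elements of $\Wit$ given by the main box and by this instance. Since $F(q_*)=C\neq D=F(q)$, we have $q_*\not\sim q$. So $(\cell{q_*},\cell{q})$ has sign $+$. The elements of $\Wit$ form an anticlique, so $(B,B')$ has sign $-$. It therefore has a section $w$ of sign $-$ in $P\parr X$.

For each element of $w$, choose a copy of one of the two boxes that produces it. Since $w$ has at least two elements and meets both $B$ and $B'$, we can do this so that both boxes are used. In the resulting family of copies, the cells of the pointers have sign $\leq0$.

Each pointer is used in exactly one call. By Lemma~\ref{lem:keys}, the cell of a pointer $p$ is therefore $[\flat p,m_1p,m_1p,m_1p,m_1p]$. By Fact~\ref{fact:flat}(2), the cells of the pointers of our family are all equal. This has two consequences.
\begin{itemize}
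\item The variables $y$ and $y'$ of the chosen copies are all equivalent. So $F(y')\in Y$ in each chosen copy of $V_t$.
\item The answers of the chosen copies have sign $-$ in $X$, because $w$ has sign $-$.
\end{itemize}

In each copy of $V_t$ we have $x_1\sim x_2$ or $x_3\sim x_4$. Otherwise the two elements of the bag in Definition~\ref{def:instr}(3) would have sign $+$. If $x_1\sim x_2$ in some chosen copy, then
\[
t=F(x_2)=F(x_1)=F(y')\in Y,
\]
and we are done.

Suppose instead that $x_3\sim x_4$ in all the chosen copies of $V_t$. Then $F(x_4)=F(x_3)=C$ in each of them. So the answer of every chosen copy, of either box, is an occurrence of an output of a call whose list consists of one variable of class $C$. These outputs have colour $1$ in $V_t$ and colour $2$ in $V$. By Lemmas~\ref{lem:keys} and~\ref{lem:cong}, their cells have sign $\leq0$. By Fact~\ref{fact:bags}(1), the answers have sign $\leq0$ in $X^\perp$. This contradicts their having sign $-$ in $X$.
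\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}(1)]
By Lemma~\ref{lem:exists}, the set $Y$ contains $A_0$ and is closed under the maps $s\mapsto s\cdot a_i=F(A_i,s)$. By Lemma~\ref{lem:F}, we have $s\cdot u_j=s\cdot v_j$ for $s\in Y$ and $1\leq j\leq\ell$, whereas $A_0\cdot u_0\neq A_0\cdot v_0$. So $\varphi$ fails in the finite monoid of maps from $Y$ to $Y$, acting on the right.
\end{proof}

\subsection{From a finite monoid to an experiment}\label{sub:converse}

Let $S$ be a finite monoid, with values for the letters such that $u_j=v_j$ for $j\geq1$ and $u_0\neq v_0$. We write words for their values in $S$. Since $Z$ is infinite, we may assume that it contains $S$ and further distinct elements $\beta,\alpha_1,\dots,\alpha_n$. Let $\alpha_0$ be the unit of $S$. Choose a function $f$ from finite subsets of $Z$ to $Z$ such that
\[
f(\emptyset)=\alpha_0,\qquad f(\{z\})=z,\qquad f(\{\beta,\alpha_{i-1}\})=\alpha_i,\qquad f(\{\alpha_i,s\})=sa_i
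\]
for $z\in Z$, $s\in S$ and $1\leq i\leq n$. We interpret $F(z_1,\dots,z_k)$ as $f(\{z_1,\dots,z_k\})$.

\begin{defin}\label{def:intended}
The experiment $e_S$ takes, in every instance of a box, one copy for each $s\in S$. Each instance of a variable receives a value in $Z$, which labels all its occurrences.
\begin{itemize}
\item The pointer of the copy $s$ has value $s$. The variables $b$ and $q_*$ have values $\beta$ and $u_0$. Every other $q$ has value $v_0$.
\item In a copy of $V_t$, the variables $x_1$ and $x_2$ have the values of $y'$ and $r$, and $x_3$ has value $u_0$. The variable $x_4$ has value $v_0$ if $y'$ and $r$ have the same value, and $u_0$ otherwise.
\item The outputs of a call have the value of $F$ on its first list.
\item The special control variables have pairwise distinct values outside $S$. For $i=1,2$, the variables $\tau_{ij}$ and the variables $\tau$ of the tokens of colour $i$ have the value of $\tau_{i1}$. The variables $g,h$ of ordinary tokens have value $\beta$.
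\end{itemize}
The axioms of the empty modules have label $\beta$.
\end{defin}

The terms $A_i$, $C$ and $D$ have values $\alpha_i$, $u_0$ and $v_0$, so $e_S$ is separated. Inspection of Subsection~\ref{sub:proofs} shows that the two sides of each instance of $s\doteq t$ have the same value. Hence:
\begin{equation}\label{eq:det}
\text{any key of an ordinary token determines the value of its output.}
\end{equation}

Every cell contains a single label, possibly repeated, so it is a point of $P$. A family of cells has sign $+$ if their values are not all equal, and sign $\leq0$ otherwise. By Fact~\ref{fact:bags}(3), the bags over $Z$ are points of $\wn X$ and form an anticlique.

\begin{lem}\label{lem:tok}
In $e_S$, the tokens are points and they form an anticlique.
\end{lem}

\begin{proof}
Two entries of one token differ at most in their keys, so they have sign $\leq0$. Thus each token is a point. Let $w$ be a test of at least two tokens. We show that its bags of entries or its output rows have sign $-$.

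Suppose first that $w$ contains a guard $G$. No other token has the name of $G$. So the bags of entries are not constant, and names are not constant in the output rows. Nor are they constant in the key rows or the colour rows of any section of the bags of entries.
\begin{itemize}
\item Let $G=G_{0j}$. In the key rows of a section, the first column consists of bags over $Z$ and the second contains $\nil$. So these rows have sign $-$. Thus every section has sign $-$, and so do the bags of entries.
\item Let $G=G_{ij}$ with $i\in\{1,2\}$. If each of the first three columns of the output rows contains $\nil$, the output rows have sign $-$. Otherwise the column of $\cell{h_{ij}}$ does not contain $\nil$. Then $w$ consists of guards $G_{ij'}$ and of tokens of colour $i$, so all its variables $\tau$ have the same value. The colour rows of every section therefore have sign $-$, and so do the bags of entries.
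\end{itemize}

Suppose now that $w$ consists of ordinary tokens, and that its bags of entries have sign $\geq0$. We claim that the tokens of $w$ share a key and that their output rows are not constant. This is clear if the bags of entries are equal. Otherwise these bags have a section of sign $+$. Its key rows have sign $\leq0$, since their last two columns are constant; hence they have sign $0$, and the tokens share a key. Its colour rows then have sign $+$, so both colours appear and the output rows are not constant. This proves the claim.

By \eqref{eq:det}, the outputs have the same value. The second and third columns of the output rows contain only $[\beta]$ and $\nil$, and the fourth is constant. So no column has sign $+$, and the output rows have sign $-$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}(2)]
We check that $e_S$ is uniform. The conclusions $X$ and $\cell{b}$ receive points. So does $\Flat$, by Fact~\ref{fact:bags}(3), and $\Tok$, by Lemma~\ref{lem:tok}. Each of $\J_0$ and $\J_2$ contains a single point, possibly repeated.

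For the last two pools, note that the variables $x_1,\dots,x_4,p,p',q,q_*$ have exactly five occurrences each, none of them in a deeper box. So their cells are determined by their values.

Consider an element of $\Alt$. By Definition~\ref{def:intended}, either $x_1,x_2$ or $x_3,x_4$ have the same value. Since $(\nu_0,\nu_1)$ has sign $-$, the two elements of its bag have sign $-$. So this element of $\Alt$ is a point. It is determined by its first factor, which belongs to the anticlique $Z\times Z$ of $X\parr X$. Hence the elements of $\Alt$ form an anticlique.

Consider an element of $\Wit$. Its first factor is $B=[(\pi_s,\lambda_s)\mid s\in S]$, where $\pi_s$ is the cell of a pointer of value $s$. Any non-constant family of the $\pi_s$ has sign $+$, so $B$ is a point of $\oc(P\parr X)$. For the main box, all the answers $\lambda_s$ are $u_0$. For an instance of $\kw{exists}(t)$, the value of $t$ lies in $S$; we have $\lambda_s=v_0$ if $s$ is this value and $\lambda_s=u_0$ otherwise. So $B$ determines the second factor. In a test of at least two elements of $\Wit$, the first factors therefore disagree at some $s$. Then $\{(\pi_s,u_0),(\pi_s,v_0)\}$ is a section of them, of sign $-$. Hence the test has sign $-$.
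\end{proof}

\section*{Technical appendix}

\begin{fact}\label{fact:member}
Given a finite space $\XX$, a proof $R$ and a tuple $\rho$ of points, one can decide whether $\rho\in\sem{R}_\XX$.
\end{fact}

\begin{proof}
We may assume that $R$ is cut-free with atomic axioms. Webs and signs are decidable by induction on formulas. Whether $\rho$ is the result of an experiment is decided by induction on $R$, since for each rule only finitely many results of the premises can produce $\rho$, and they can be listed. For a promotion, the result of each copy consists of an element of the principal bag and of sub-bags of the other components. The number of copies is the size of the principal bag in the multiset based case. In the set based case, we may assume that the copies have pairwise distinct results.
\end{proof}

For the usual negative translation, write $\neg A=A\multimap1$ and set
\[
\begin{array}{lll}
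(X^\perp)^\bullet=X, & (A\parr B)^\bullet=A^\bullet\otimes B^\bullet, & (\wn A)^\bullet=\oc A^\bullet,\\[2pt]
X^\bullet=\neg X, & (A\otimes B)^\bullet=\neg(\neg A^\bullet\otimes\neg B^\bullet), & (\oc A)^\bullet=\neg\oc\neg A^\bullet .
\end{array}
\]
The space $1$ has a single point $*$. So in the four models, erasing $*$ is an isomorphism from $\neg A$ to $A^\perp$, and by induction from $A^\bullet$ to $A^\perp$.

\begin{fact}\label{fact:int}
From a cut-free proof of $\vdash\Delta$ with atomic axioms, one can compute an intuitionistic proof of $\Delta^\bullet\vdash1$ that has the same interpretation up to these isomorphisms.
\end{fact}

\begin{proof}
By induction on the proof. The rules $\parr$, dereliction, contraction and weakening become the left rules for $\otimes$ and $\oc$. An axiom becomes $X\vdash X$ followed by the left rule for $\neg$. For $\otimes$ and promotion, apply the right rule for $\neg$ to the premises, then the right rule for $\otimes$ or $\oc$, and then the left rule for $\neg$. The rules for $\neg$ change results only by adding or moving the point $*$.
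\end{proof}

\end{document}
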